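\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Fisher zeros and temperature chaos]{Fisher zeros and temperature chaos in
spherical spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the zeros, in the complex temperature plane, of the partition function of
spherical mixed $p$-spin models whose ground state is strictly 1-RSB. At every
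sufficiently low real temperature, the zeros are shown to have a planar density, which
we compute. It is positive if and only if the model is not pure, and up to a factor
$2\pi$ it equals the coefficient that governs the onset of temperature chaos. This
proves, at low temperature, a prediction of Obuchi and Takahashi. We also find the
asymptotic density away from the real axis, and show that exponential chaos forces
linearly many zeros in any model with non-degenerate ground states.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the complex zeros of the partition function of a spherical spin
glass, deep inside its glassy phase. We first fix the model. Let $\Sp$ be the unit
sphere of $\R^N$, with uniform probability measure $d\sigma$. Let
$\xi(s)=\sum_{p\ge2}\gamma_p^2s^p$ be a nonzero series with radius of convergence
larger than $1$. With i.i.d.\ standard Gaussians $J_{i_1,\dots,i_p}$, put
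\begin{equation}\label{eq:h}
h(x)=\sum_{p\ge2}h_p(x),\qquad
h_p(x)=\frac{\gamma_p}{\sqrt N}\sum_{i_1,\dots,i_p=1}^N
J_{i_1,\dots,i_p}x_{i_1}\cdots x_{i_p},
\end{equation}
so that $\E h(x)h(x')=\xi(x\cdot x')/N$. The Hamiltonian is $Nh$. The model is
\emph{pure} when a single $\gamma_p$ is nonzero. The partition function
\[
Z_N(z)=\int_\Sp e^{zNh(\sigma)}\,d\sigma,\qquad z\in\C,
\]
is entire. Its zeros $z_j$, listed with multiplicity, are the \emph{Fisher zeros}, and
we set $\mu_N=N^{-1}\sum_j\delta_{z_j}$. For real $\beta$, the Gibbs measure is
$d\cG_\beta=Z_N(\beta)^{-1}e^{\beta Nh}d\sigma$. We write $E_0=\lim_N\max_\Sp h$ for
the ground state energy.

In the theory of Yang and Lee \cite{YL}, a phase transition is detected by zeros that
approach the real axis. For the random energy model, the zeros were located by Derrida
\cite{Der}, and rigorously by Kabluchko and Klimovsky \cite{KK}. There, the interior of
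the glassy phase carries no density of zeros. For $p$-spin models, Bencs, Huang, Lee,
Liu and Regts \cite{BHLLR} proved that there are no zeros in the disc given by the
second moment threshold. The range up to the static transition is studied in
\cite{static}, and the full phase diagram of the pure $2$-spin spherical model was
obtained in \cite{SSK}.

Obuchi and Takahashi \cite{OT} (see also \cite{TO}) used the replica method to predict
a different picture for the glassy phase of mixed models. They found that the zeros have
a positive two-dimensional density there, even on the real axis, whereas the density
vanishes for pure models. They proposed that the cause is \emph{temperature chaos}, that
is, the fact that Gibbs measures at different temperatures live on different states. At
low temperature, chaos is known to be absent in pure models \cite{Sub17} and present in
a class of mixed ones \cite{BSZ}. To our knowledge, the predicted positive density has
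not been proved for any mixture.

We prove the prediction at low temperature for all strictly 1-RSB mixtures. The link
with chaos turns out to be an identity, see Theorem \ref{thm:chaos}. The limiting free
energy is real analytic in this range, so these zeros do not signal a thermodynamic
singularity.

\subsection{Main results}
We use two assumptions. The first is a strict form of the criterion for one step of
replica symmetry breaking at zero temperature. For $y,\chi>0$ let $L=\chi+y$ and
\[
\eta(s)=\int_0^s\frac{t\,dt}{L(L-yt)}.
\]

\noindent\textbf{Condition A.} There are $y,\chi,c>0$ such that $\eta(1)=\xi(1)$,
$\eta'(1)=\xi'(1)$, and $\eta(s)-\xi(s)\ge cs^2(1-s)^2$ on $[0,1]$.

\medskip
\noindent\textbf{Condition S.} There is $\kappa>0$ such that for large $N$, with
probability at least $1-e^{-\kappa N}$, the spherical Hessian satisfies
$\nabla^2_{\rm sp}h(a)\le-\kappa I$ at every local maximum $a\in\Sp$ with
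$h(a)\ge E_0-\kappa$.

\medskip
Condition A holds whenever $(\xi'')^{-1/2}$ is strictly convex on $(0,1]$, see Remark
\ref{rem:ex}. This covers the pure models with $p\ge3$ and all mixtures of two
consecutive degrees, among them the $3+4$ model of Obuchi and Takahashi. Condition A
implies Condition S, by Lemma \ref{lem:KR}. Condition S also holds for every even model
without full RSB behavior at overlap $1$, whatever its number of steps
\cite[Corollary 1.4]{Sel}.

Assume Condition A. For small $|\tau|$ and $q=e^{2\tau}$, the mixture
$\xi_\tau(s)=\xi(qs)$ satisfies Condition A too, with parameters $y(\tau),\chi(\tau)$
that are analytic in $\tau$ (Section \ref{sec:crit}). Define the following functions of
$\tau$:
\begin{equation}\label{eq:param}
\nu_k=\sum_pp^k\gamma_p^2q^p,\qquad
V=\nu_2-\frac{\nu_1^2}{\nu_0},\qquad
\Lambda=1-\chi^2(\nu_2-\nu_1),\qquad
d=\frac{y\chi^2V}{\Lambda+\chi^2V}.
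\end{equation}
Condition A gives $\Lambda>0$. By the Cauchy--Schwarz inequality, $d\ge0$, with
equality exactly for pure models. For large $\beta$, let $\tau_\beta$ be the solution
near $0$ of $\beta(1-q)=q\chi(\tau)$. With all quantities evaluated at $\tau_\beta$, set
\begin{equation}\label{eq:rho}
b=\frac{2\beta}q-\frac{\chi\nu_2}{\nu_1},\qquad
\rho(\beta)=\frac{\Lambda\,d}{2\pi\beta\,b\,(b-d)}.
\end{equation}
Below, $D(\beta,r)$ is the open disc of center $\beta$ and radius $r$, and w.h.p.\
means with probability tending to $1$ as $N\to\infty$.

\begin{thm}\label{thm:axis}(Density of zeros on the real axis)
Assume Condition A and let $\beta$ be large enough. For every $\epsilon>0$ and all
sufficiently small $r>0$, w.h.p.,
\[
\Big|\frac{\mu_N(D(\beta,r))}{\pi r^2}-\rho(\beta)\Big|\le\epsilon .
\]
The density $\rho(\beta)$ is positive if and only if the model is not pure.
\end{thm}

The same number measures how unlikely it is for samples at two nearby temperatures to
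lie in the same state.

\begin{thm}\label{thm:chaos}(Zeros and chaos)
Assume Condition S. There is $q_0\in(0,1)$ for which the following hold when
$\beta,\beta'$ are large enough.
\begin{enumerate}
\item Suppose that $\cG_\beta\otimes\cG_{\beta'}(\sigma\cdot\sigma'\ge q_0)\le e^{-IN}$
w.h.p., for some $I>0$. Then for every open set $O\subset\C$ containing the segment
$[\beta,\beta']$ there is $c>0$ such that $\mu_N(O)\ge c$ w.h.p.
\item Under Condition A, for every $\epsilon>0$ and all sufficiently small $x>0$,
w.h.p.,
\[
\Big|\frac1N\log\cG_{\beta-x}\otimes\cG_{\beta+x}(\sigma\cdot\sigma'\ge q_0)
+2\pi\rho(\beta)x^2\Big|\le\epsilon x^2 .
\]
\end{enumerate}
\end{thm}

As $\beta\to\infty$ we have $\rho(\beta)=(A+o(1))\beta^{-3}$, where
$A=\Lambda(0)d(0)/8\pi$. Our last result says that on large scales the zeros fill the
right half plane according to the same law.

\begin{thm}\label{thm:plane}(Density of zeros away from the axis)
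Assume Condition A. Let $\varphi$ be smooth, with compact support in $\{\Re z>0\}$. For
every $\epsilon>0$ and all sufficiently large $\lambda$, w.h.p.,
\[
\Big|\lambda\int\varphi(z/\lambda)\,d\mu_N(z)
-A\int\frac{\varphi(z)}{(\Re z)^3}\,d^2z\Big|\le\epsilon .
\]
\end{thm}

Our results do not cover temperatures close to the transition, or marginally stable
models. At a fixed non-real $z$ we reduce $N^{-1}\log|Z_N(z)|$ to a maximum over local
maxima of $h$ (Theorem \ref{thm:max}), but we do not compute its limit.

\section{Outline of proofs}

Since $2\pi\mu_N=\Delta(N^{-1}\log|Z_N|)$, we need the modulus of an oscillatory
integral in high dimension.

\subsection{One well}
When $\Re z$ is large, only small neighborhoods of the highest local maxima $a$
contribute to $Z_N(z)$. We call them wells. In Section \ref{sec:well} we show that the
integral over one well has no zeros in a sector that does not depend on $N$. It thus
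has a holomorphic free energy $f_a(z)$. Laplace asymptotics that are uniform in the
dimension go back to Sj\"ostrand \cite{Sj}. Our proof applies the contraction property
of Hamiltonian Monte Carlo \cite{MS} to a complex density, in the spirit of Parisi's
complex Langevin method \cite{Par}.

\subsection{The sum over wells}
The wells contribute with different phases, and could in principle cancel. Section
\ref{sec:cancel} rules this out, so that $N^{-1}\log|Z_N(z)|\approx\max_a\Re f_a(z)$.
We first show that few wells compete for the maximum, by a resampling argument of the
kind used for near-maxima of Gaussian fields in \cite{CDD}. We then apply Cartan's
lemma to a Gaussian coordinate that favors the best well.

\subsection{Two curvatures}
Let $F(\beta)$ be the limit of $\max_af_a(\beta)$. A well that is optimal at $\beta$
has a graph tangent to that of $F$, with some second derivative
$\mathsf c(\beta)\le F''(\beta)$. The function $\max_a\Re f_a$ has second derivative
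$F''$ in the real direction, along which the optimal well changes. In the imaginary
direction its second derivative is $-\mathsf c$. Hence $2\pi\rho=F''-\mathsf c$.

To compute $\mathsf c$ we use two techniques of Ben Arous, Subag and Zeitouni
\cite{BSZ}. A critical point is followed through the spheres of radius $e^\tau$, and the
Kac--Rice formula keeps track of radial derivatives (Section \ref{sec:crit}). The energy
along this path determines $f_a$ through Subag's TAP representation \cite{Sub24}
(Section \ref{sec:TAP}). The main theorems are deduced in Section \ref{sec:main}.

\section{The partition function of a well}\label{sec:well}

In this section and the next we assume only Condition S. Fix $\theta\in(0,\pi/2)$ and
let
\[
\Omega=\{z:\ |z|>\beta_0,\ |\arg z|<\theta\}.
\]
For $z\in\Omega$ we write $\beta=\Re z$, which is comparable to $|z|$. We choose first a
small radius $r_*$, then a large $\beta_0$, and then take $N$ large. Constants $c,C$
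depend only on $\xi$ and $\theta$. Constants $C_z$ may also depend on $z$. On $\C^n$,
$x\cdot x'$ is the bilinear product and $|x|$ is the Hermitian norm.

\subsection{Wells}
For $k(x)=\sum_p\langle T_p,x^{\otimes p}\rangle$ with real tensors $T_p$, let
$\|k\|=\sum_p(1+r_0)^p\|T_p\|$, where $\|T_p\|$ is the norm of $T_p$ as a multilinear
form. For complex tensors, add the norms of the real and imaginary parts. Then $k$ is
holomorphic and bounded by $\|k\|$ on $\{|\Re x|+|\Im x|<1+r_0\}$. Cauchy's estimates
bound its derivatives near $\Sp$, uniformly in $N$.

A standard Gaussian $p$-tensor has expected norm at most $p\sqrt N$. So if $r_0$ is
small, $\E\|h\|\le C$, and the linear map $J\mapsto h$ has norm at most $C/\sqrt N$ on
$\ell^2$. Call $h$ \emph{good} if $\|h\|\le K$, the conclusion of Condition S holds, and
$|\max_\Sp h-E_0|\le\epsilon_N$. By Gaussian concentration, we can choose $K$ and
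$\epsilon_N\to0$ so that $h$ is good with probability at least $1-e^{-cN^{1/3}}$.

Let $h$ be good and let $a$ be a local maximum with $h(a)\ge E_0-\kappa$. Put $n=N-1$
and $M_a=-\nabla^2_{\rm sp}h(a)$, so that $\kappa I\le M_a\le CI$. Identify $a^\perp$
with $\R^n$ and define
\[
\sigma_a(x)=v+\sqrt{1-v\cdot v}\;a,\qquad v=M_a^{-1/2}x .
\]
On a complex ball $|x|<r_1$, with $r_1$ independent of $N$,
\begin{equation}\label{eq:taylor}
h(\sigma_a(x))=h(a)-\tfrac12x\cdot x+O(|x|^3).
\end{equation}
After decreasing $r_1$, the Hessian of $h\circ\sigma_a$ is at most $-\frac12I$ on the
real part of this ball. Hence distinct such maxima are at distance at least some
$c_0>0$, and there are at most $e^{C_0N}$ of them.

Let $\delta=r_*^2/8$. Let $\cW$ be the set of local maxima with $h(a)\ge E_0-\delta$,
and define the \emph{well}
\[
W_a=\{\sigma_a(x):\ x\in\R^n,\ |x|\le r_*\}.
\]
For small $r_*$, the well $W_a$ lies within distance $c_0/8$ of $a$, so the wells are
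disjoint. On $W_a$ we have $h(\sigma_a(x))\le h(a)-|x|^2/4$, so $h<E_0-\delta$ on
$\partial W_a$. Each component of $\{h\ge E_0-\delta\}$ contains a point of $\cW$, and
therefore lies in its well. Thus
\begin{equation}\label{eq:outside}
h<E_0-\delta\quad\text{on }\ \Sp\setminus\bigcup_{a\in\cW}W_a .
\end{equation}

We will need to perturb the Hamiltonian while keeping the wells fixed.

\begin{prop}\label{prop:well}
Let $h$ be good, $a\in\cW$ and $z\in\Omega$. Let $k$ be complex with
$\|k\|\le\epsilon_z:=c|z|^{-1/2}$. Then $\int_{W_a}e^{zN(h+k)}d\sigma$ is nonzero, and
it has a logarithm $\ell_a(z;k)$ with the following properties.
\begin{enumerate}
\item There is a function $g_a$, holomorphic and bounded by $C$ on $\{|w|<c\}$ and real
on the real axis, such that
\begin{equation}\label{eq:fa}
\frac1N\ell_a(z;0)=f_a(z)+o(1),\qquad f_a(z):=zh(a)-\tfrac12\log z+g_a(1/z).
\end{equation}
The error is uniform in $h$, in $a$, and in $z$ in compact subsets of $\Omega$.
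\item There is a linear functional $\lambda_a$ with
$|\lambda_a(k)|\le C|z|^{1/2}\|k\|$ such that
\begin{equation}\label{eq:pert}
\ell_a(z;k)=\ell_a(z;0)+N\big(zk(a)+\lambda_a(k)\big)+O(N|z|\,\|k\|^2).
\end{equation}
\end{enumerate}
\end{prop}

The proof rests on the following lemma.

\subsection{Gaussian integrals without zeros}
Let $G$ be a centered Gaussian vector in $\R^n$ with covariance $I/N$.

\begin{lem}\label{lem:zero}
There is a universal $\epsilon_0\in(0,1/8]$ such that the following holds for large
$N$. If $\psi$ is holomorphic on $\{x\in\C^n:|x|<12\}$ and $|\psi|\le\epsilon_0$, then
\[
I_t=\E\big[e^{tN\psi(G)};\,|G|\le3\big]
\]
does not vanish for $t\in[0,1]$, and its continuous logarithm satisfies
$|\log I_t|\le N/4+1$.
\end{lem}

\begin{proof}
Write $I(f)=\E[f(G)e^{N\psi(G)};|G|\le3]$. We claim that for every $f$ that is
holomorphic and bounded by $1$ on $\{|x|<8\}$,
\begin{equation}\label{eq:claim}
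|I(f)|\le|I(1)|+e^{-N/2}.
\end{equation}
Granting this, apply it with $t\psi$ in place of $\psi$ and with $f=\psi/\epsilon_0$. As
long as $|I_t|\ge e^{-N/2}$, we get $|I_t'|\le2\epsilon_0N|I_t|$, and hence
$|\log I_t-\log I_0|\le N/4$. Since $I_0\ge1/2$, the lower bound persists up to $t=1$,
and the lemma follows.

To prove \eqref{eq:claim}, let $\mathcal H(x,p)=\frac12(x\cdot x+p\cdot p)-\psi(x)$. Let
$\Phi_t(x,p)=(x_t,p_t)$, $0\le t\le\pi/2$, be the flow of the holomorphic vector field
$Y=(p,-x+\nabla\psi(x))$. On $\{|x|\le10\}$, the first two derivatives of $\psi$ are at
most $C\epsilon_0$. So if $|x|<8$ and $|p|\le3$, then $|x_t|<10$ throughout, and
\[
X(x,p):=x_{\pi/2}=p+\int_0^{\pi/2}\cos t\;\nabla\psi(x_t)\,dt .
\]
For small $\epsilon_0$, Gronwall's inequality gives $|X|\le4$ and
$\|\partial_xX\|\le1/2$. Let $G'$ be an independent copy of $G$, and define
\[
Qf(x)=\E\big[f(X(x,G'))\,\big|\,|G'|\le3\big].
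\]
The function $Qf$ is again holomorphic and bounded by $1$ on $\{|x|<8\}$. By the
contraction, $|Q^Nf(x)-Q^Nf(0)|\le8\cdot2^{-N}$ there. It follows that
\begin{equation}\label{eq:QN}
|I(Q^Nf)|\le|I(1)|+8\cdot2^{-N}e^{N/8}.
\end{equation}

It remains to check that $Q$ almost preserves $I$. Let $F_t(x,p)=f(x_t)$ and
\[
B(t)=\E\big[F_t(G,G')e^{N\psi(G)};\,|G|\le3,\ |G'|\le3\big].
\]
For these initial data $|x_t|\le5$, so $F_t$ is defined and bounded by $1$. Since $F_t$
is holomorphic, $\partial_tF_t=Y\cdot\nabla F_t$ on $\R^{2n}$. Also
$\operatorname{div}(Ye^{-N\mathcal H})=0$. By the divergence theorem, $B'(t)$ is an
integral over the boundary of the product of the two real balls. It is at most
$Ce^{N/8}$ times the density of $|G|$ at $3$. That density is $e^{-(4-\log3+o(1))N}$,
so $|B'(t)|\le e^{-2N}$.

Now $B(0)=\PP(|G'|\le3)I(f)$ and $B(\pi/2)=\PP(|G'|\le3)I(Qf)$. Thus
$|I(f)-I(Qf)|\le Ce^{-2N}$. Iterating $N$ times and using \eqref{eq:QN} proves
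\eqref{eq:claim}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:well}}
In the chart $\sigma_a$ we have $d\sigma=|\Sp|^{-1}(\det M_a)^{-1/2}j(x)\,dx$, where
$j(x)=(1-v\cdot v)^{-1/2}$. Let $s=z^{-1/2}$ and
\[
\psi(x)=z\big[(h+k)(\sigma_a(sx))-(h+k)(a)\big]+\tfrac12x\cdot x+\tfrac1N\log j(sx).
\]
By \eqref{eq:taylor}, for complex $x$ with $|sx|<r_1$,
\begin{equation}\label{eq:psi}
|\psi(x)|\le C|s||x|^3+C|z|^{1/2}\|k\|\,|x|+C/N .
\end{equation}
We allow $\|k\|\le4\epsilon_z$. If the constant in $\epsilon_z$ is small and $\beta_0$
is large, then Lemma \ref{lem:zero} applies to $\psi$.

Use polar coordinates $x=t\omega$ in the integral over $W_a$. Deform the segment
$0\le t\le r_*$ into the segment from $0$ to $r_*s/|s|$, followed by an arc of the
circle $|t|=r_*$. On the arc, $\Re(zt^2)\ge|z|r_*^2\cos\theta$. So for small $r_*$, the
integrand there is at most $e^{-c|z|N}|e^{zN(h+k)(a)}|$. On the segment, rescale by $s$.
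For real $x$ with $3\le|x|\le r_*/|s|$, \eqref{eq:psi} gives $|\psi(x)|\le|x|^2/100$.
Since $\E e^{N|G|^2/4}=2^{n/2}$, we have $\E[e^{N|G|^2/100};|G|>3]\le e^{-N}$.
Altogether,
\begin{equation}\label{eq:laplace}
\int_{W_a}e^{zN(h+k)}d\sigma
=e^{zN(h+k)(a)}z^{-n/2}D_a\Big(\E\big[e^{N\psi(G)};|G|\le3\big]+O(e^{-N})\Big),
\end{equation}
where $D_a=|\Sp|^{-1}(\det M_a)^{-1/2}(2\pi/N)^{n/2}=e^{O(N)}$. The arc contributes at
most $(C|z|^{1/2})^Ne^{-c|z|N}\le e^{-N}$ to the bracket.

By Lemma \ref{lem:zero}, the bracket is nonzero and has a logarithm that is $O(N)$ and
holomorphic in $k$. Cauchy's estimates in $k$ give \eqref{eq:pert}.

When $k=0$, the function $\psi$ is holomorphic in $s$ on a full disc $|s|<c$, and
\eqref{eq:psi} holds there. The expectation in \eqref{eq:laplace} is even in $s$, as is
seen by changing $G$ to $-G$. So \eqref{eq:fa} holds with
$g_a(s^2)=N^{-1}\log\big(D_a\E[e^{N\psi(G)};|G|\le3]\big)$. \qed

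\section{Absence of cancellations between wells}\label{sec:cancel}

For good $h$, put $U_N(z)=\max_{a\in\cW}\Re f_a(z)$. These functions are subharmonic.
They are bounded and Lipschitz on compact subsets of $\Omega$, uniformly in $N$.

\begin{thm}\label{thm:max}(Maximum over wells)
Assume Condition S. For each $z\in\Omega$, the difference
$N^{-1}\log|Z_N(z)|-U_N(z)$ tends to $0$ in probability. It also tends to $0$ in
$L^1_{\rm loc}(\Omega)$, in probability.
\end{thm}

Fix $z$ and drop it from the notation. Let $\cM(h)=\max_{a\in\cW}\Re\ell_a(0)$. By
\eqref{eq:fa}, applied to the global maximum,
\begin{equation}\label{eq:Mlow}
\cM(h)\ge N(\beta E_0-C\log\beta).
\end{equation}
If $\xi$ is even, the wells $W_a$ and $W_{-a}$ make identical contributions, and we
treat them as one. With this convention, the separation of the maxima gives
\begin{equation}\label{eq:sep}
\xi(a\cdot a')\le\xi(1)-c\qquad\text{for distinct }a,a'\in\cW .
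\end{equation}
We need two lemmas.

\begin{lem}\label{lem:conc}
If $h$ and $h+k$ are good, $\|k\|\le\epsilon_z$, and $a\in\cW$ satisfies
$h(a)\ge E_0-\beta^{-1/2}$, then
\begin{equation}\label{eq:compare}
\Re\ell_a(k)\le\cM(h+k)+1 .
\end{equation}
Moreover, there are constants $m_N$ such that, with probability at least
$1-e^{-N^{1/6}}$, $h$ is good and $|\cM(h)-m_N|\le N^{3/5}$.
\end{lem}

\begin{proof}
The maximum of $h+k$ over $W_a$ is attained at a point $\tilde a$ with
$|\tilde a-a|\le C\|k\|^{1/2}$. This point is the center of a well $\widetilde W$ of
$h+k$. Both $W_a$ and $\widetilde W$ contain the cap of radius $cr_*$ around $a$, and
$h+k\le E_0-c'r_*^2$ on the rest of their union. So the integrals of $e^{zN(h+k)}$ over
the two wells differ by at most $e^{\beta N(E_0-c'r_*^2)}$. On the other hand,
$\Re\ell_a(k)\ge N(\beta E_0-C\beta^{1/2})$ by Proposition \ref{prop:well}. This gives
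\eqref{eq:compare}.

By \eqref{eq:fa}, the well that attains $\cM(h)$ has $h(a)\ge E_0-C/\beta$. So
\eqref{eq:compare} and \eqref{eq:pert} show that for good $h,\tilde h$,
\[
|\cM(h)-\cM(\tilde h)|\le C_zN\|h-\tilde h\|+1 .
\]
(For $\|h-\tilde h\|>\epsilon_z$ this is trivial, since $|\cM|\le C_zN$.) The infimum of
$\cM(\tilde h)+C_zN\|h-\tilde h\|$ over good $\tilde h$ is therefore within $1$ of
$\cM(h)$ for good $h$. It is a $C_z\sqrt N$-Lipschitz function of $J$, and Gaussian
concentration applies.
\end{proof}

Let $h'$ be an independent copy of $h$. Then $h^t=\sqrt{1-t^2}\,h+th'$ has the law of
$h$.

\begin{lem}\label{lem:few}
W.h.p., $\sum_{a\in\cW}e^{\Re\ell_a(0)}\le e^{\cM(h)+N^{2/3}}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:conc}, a union bound and Markov's inequality, w.h.p.\ $h$ is good and
has the following property. With conditional probability at least $3/4$, we have
$\|h'\|\le K$, and for all $t\in N^{-1}\mathbb Z\cap[0,1]$,
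\begin{equation}\label{eq:stat}
h^t\text{ is good}\quad\text{and}\quad\cM(h^t)\le\cM(h)+2N^{3/5}.
\end{equation}
Fix such an $h$. For $0\le x\le C_0N+1$, let $\cW_x$ be the set of wells with
$\Re\ell_a(0)\ge\cM(h)-x$, and let $n_x=|\cW_x|$. By \eqref{eq:fa}, these wells have
$h(a)\ge E_0-C/\beta$. Suppose that $\log n_x\ge N^{3/5}$.

Given $h$, the variables $X_a=\Re(zh'(a)+\lambda_a(h'))$ are centered and jointly
Gaussian, with standard deviation at most $C\beta/\sqrt N$. The standard deviation of
$\Re\lambda_a(h')$ is at most $C\sqrt{\beta/N}$. So by \eqref{eq:sep}, that of
$X_a-X_{a'}$ is at least $c\beta/\sqrt N$ for $a\ne a'$. By Sudakov's minoration and
Gaussian concentration, with conditional probability at least $3/4$,
\[
\max_{a\in\cW_x}X_a\ge c\beta\sqrt{\log n_x/N}.
\]
Choose $h'$ for which both this and the property above hold. Let $t$ be the multiple of
$1/N$ closest to $c'\sqrt{\log n_x/(\beta N)}$. Since $\log n_x\le C_0N$, a small $c'$
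ensures that $k=h^t-h$ satisfies $\|k\|\le2Kt\le\epsilon_z$. Then \eqref{eq:compare} and
\eqref{eq:pert} give
\[
\cM(h^t)+1\ge\cM(h)-x+Nt\max_{\cW_x}X_a-C\beta Nt^2
\ge\cM(h)-x+c\sqrt\beta\,\log n_x .
\]
Compare this with \eqref{eq:stat}. As $\beta_0$ is large, we obtain in all cases that
$\log n_x\le x/2+2N^{3/5}$. Summing $n_{x+1}e^{-x}$ over the integers $0\le x\le C_0N$
proves the lemma, since the remaining wells contribute at most $e^{\cM(h)}$ in total.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
By \eqref{eq:outside}, \eqref{eq:Mlow} and Lemma \ref{lem:few}, w.h.p.\
$\log|Z_N(z)|\le\cM(h)+2N^{2/3}$. We prove the lower bound for $h^t$, with $t=1/N$.

Condition on a good $h$ that satisfies the bound of Lemma \ref{lem:few}, and let $a$
attain $\cM(h)$. Let $k_a(x)=\xi(a\cdot x)/\xi(1)$, so that $\|k_a\|\le C$. We can write
$h'=h'(a)k_a+h''$, with $h''$ independent of $h'(a)$. Hence
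\[
h^t=h+k_0+\zeta k_a,
\]
where $\|k_0\|\le C/N$ w.h.p., and $\zeta$ is a centered Gaussian of variance
$\xi(1)N^{-3}$, independent of $k_0$. Condition on such a $k_0$ too, and consider the
entire function
\[
\Phi(s)=e^{-\cM(h)}\int_\Sp e^{zN(h+k_0+sk_a)}d\sigma .
\]
Let $s_0=N^{-1/4}$. For $|s|\le20s_0$, the complement of the wells contributes at most
$e^{-cN}$ to $\Phi(s)$. By \eqref{eq:pert} and Lemma \ref{lem:few}, we have
$|\Phi(s)|\le e^B$ on this disc, with $B=C_zN^{3/4}$. At $s=s_0$, for every well $a'$,
\[
\Re\ell_{a'}(k_0+s_0k_a)
=\Re\ell_{a'}(0)+N^{3/4}\big(\beta k_a(a')+O(\beta^{1/2})\big)+O(\beta N^{1/2}).
\]
Here $k_a(a)=1$, while $k_a(a')\le1-c$ for $a'\neq a$ by \eqref{eq:sep}. Since
$N^{3/4}\gg N^{2/3}$, the well $a$ dominates the sum of all the others. Thus
$|\Phi(s_0)|\ge1$.

We now use Cartan's estimate \cite[Lecture 11]{Lev}. If $\Phi$ is holomorphic and bounded
by $e^B$ on $|s|\le20s_0$, and $|\Phi(s_0)|\ge1$, then the set of $s\in[-s_0,s_0]$ with
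$|\Phi(s)|<e^{-T}$ has measure at most $Cs_0e^{-cT/B}$. Take $T=N^{4/5}$. The density of
$\zeta$ is at most $CN^{3/2}$, and $|\zeta|\le s_0$ w.h.p. So
$|\Phi(\zeta)|\ge e^{-N^{4/5}}$ w.h.p. By Lemma \ref{lem:conc},
$\cM(h)\ge\cM(h^t)-2N^{3/5}$ w.h.p. Since $h^t$ has the law of $h$, the first assertion
follows from \eqref{eq:fa}.

By Fubini's theorem, the difference tends to $0$ in Lebesgue measure on compact subsets
of $\Omega$, in probability. For good $h$, the functions $N^{-1}\log|Z_N|$ are
subharmonic and at most $K|z|$. Such a sequence is precompact in $L^1_{\rm loc}$ unless
a subsequence tends to $-\infty$ locally uniformly \cite[Theorem 4.1.9]{Hor}. This gives
the second assertion.
\end{proof}

\section{Critical points near the ground state}\label{sec:crit}

In this section and the next we assume Condition A. Note that $h(e^\tau\,\cdot)$ is the
model with mixture $\xi_\tau$, and that
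$(\xi_\tau(1),\xi_\tau'(1),\xi_\tau''(1))=(\nu_0,\nu_1,\nu_2-\nu_1)$.

\subsection{Consequences of Condition A}
Let $\phi(y,\chi)=\int_0^1(\chi+ys)^{-1}ds$. The two equalities in Condition A say that
$\nabla\phi=-(\nu_0,\nu_1)$. Explicitly,
\begin{equation}\label{eq:ychi}
\chi L\nu_1=1,\qquad y^2\nu_0=\log(L/\chi)-y/L .
\end{equation}
The Hessian of $\phi$ is positive definite, so $(y,\chi)$ is unique and analytic in
$\tau$. The inequality in Condition A is stable under $C^2$-small perturbations that keep
the double zeros at $0$ and $1$. So it holds for $\xi_\tau$ when $|\tau|$ is small. It
gives $\xi_\tau''(1)<\eta''(1)=\chi^{-2}$, that is, $\Lambda>0$.

By \cite{CS,JT}, the ground state energy is the infimum of
$\frac12\int_0^1(\xi''\Gamma+1/\Gamma)\,ds$ over positive, nonincreasing, concave
$\Gamma$. This functional is convex. Its derivative at $\Gamma_*(s)=L-ys$, in the
direction $\Gamma-\Gamma_*$, is
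\[
\frac12\int_0^1(\xi-\eta)''(\Gamma-\Gamma_*)\,ds=\frac12\int_0^1(\xi-\eta)\,d\Gamma'\ge0 .
\]
So $\Gamma_*$ is the minimizer, and the minimum is $\frac12(y\nu_0+\chi\nu_1+\phi)$.
Since $\phi$ is homogeneous of degree $-1$,
\begin{equation}\label{eq:E}
E(\tau):=\lim_N\max_{\sigma\in\Sp}h(e^\tau\sigma)=y\nu_0+\chi\nu_1=\phi(y,\chi).
\end{equation}
Define also
\begin{equation}\label{eq:RS}
R(\tau)=y\nu_1+\chi\nu_2=\frac1\chi+\chi(\nu_2-\nu_1),\qquad
S(\tau)=y\nu_2+2\chi\nu_3-\frac{\chi\nu_2^2}{\nu_1}.
\end{equation}

\begin{lem}\label{lem:calc}
We have $E'=R$, $\ \chi'=-\chi\nu_2/\nu_1-d$, and $E''=S+\Lambda d/\chi^2$.
\end{lem}

\begin{proof}
Note that $\nu_k'=2\nu_{k+1}$. The two expressions in \eqref{eq:E} give
$E'=y'\nu_0+\chi'\nu_1+2R$ and $E'=-y'\nu_0-\chi'\nu_1$. So $E'=R$ and
$y'\nu_0+\chi'\nu_1=-R$. Hence, for some number $\tilde d$,
\[
\chi'=-\chi\nu_2/\nu_1-\tilde d,\qquad y'=-(y-\tilde d)\nu_1/\nu_0 .
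\]
Substituting in the derivative of $(\chi+y)\nu_1=1/\chi$ yields
$yV=\tilde d\,(\Lambda/\chi^2+V)$. So $\tilde d=d$. Finally,
\[
E''=y'\nu_1+\chi'\nu_2+2y\nu_2+2\chi\nu_3=S+(y-d)V=S+\Lambda d/\chi^2 .\qedhere
\]
\end{proof}

\begin{rem}\label{rem:ex}
Suppose only that $(\xi'')^{-1/2}$ is strictly convex. Then $\xi(1)/\xi'(1)<1/2$. The
ratio $\eta(1)/\eta'(1)$ depends only on $y/\chi$ and takes every value in $(0,1/2)$, so
\eqref{eq:ychi} has a solution. By Rolle's theorem, $\eta''-\xi''$ has two zeros in
$(0,1)$. It has the sign of the strictly convex function $(\xi'')^{-1/2}-(L-ys)$. Its
signs are therefore $+,-,+$, and it is positive at both endpoints. Condition A follows.
\end{rem}

\subsection{Following a local maximum}
Let $a$ be a non-degenerate local maximum of $h$. For small $\tau$ it continues to a local
maximum $a_\tau\in\Sp$ of $h(e^\tau\,\cdot)$. Let $e_a(\tau)=h(e^\tau a_\tau)$. By the
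implicit function theorem,
\begin{equation}\label{eq:jets}
e_a'(0)=R_a:=\sum_pph_p(a),\qquad
e_a''(0)=\sum_pp^2h_p(a)+v_a\cdot M_a^{-1}v_a,
\end{equation}
where $v_a=\sum_pp\nabla_{\rm sp}h_p(a)$. The next lemma shows that a near-ground state,
once followed, has second derivative $S$ and not $E''$. The vanishing of the exponent in
its proof is the known agreement of the annealed and true ground state energies in the
1-RSB phase, see \cite{AB,HS}.

\begin{lem}\label{lem:KR}
For every small $\epsilon>0$ there is $\delta'>0$ such that the following holds for large
$N$, with probability at least $1-e^{-\delta'N}$. Every local maximum $a$ with
$h(a)\ge E_0-\delta'$ satisfies
\[
M_a\ge\big(R(0)-2\sqrt{\xi''(1)}-\epsilon\big)I,\qquad
|e_a'(0)-R(0)|\le\epsilon,\qquad|e_a''(0)-S(0)|\le\epsilon .
\]
Since $\Lambda>0$ implies $R(0)>2\sqrt{\xi''(1)}$, Condition S holds.
\end{lem}

\begin{proof}
All parameters are taken at $\tau=0$, and $\xi''=\xi''(1)$. Fix $a\in\Sp$. Then
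$M_a=R_aI-\mathbf W$, where $\mathbf W$ is the Euclidean Hessian of $h$ restricted to
$a^\perp$. It is a GOE matrix with off-diagonal variance $\xi''/N$. The matrix
$\mathbf W$, the variables $h_p(a)$ and the vectors $\nabla_{\rm sp}h_p(a)$ are all
independent. The latter two have covariances $\gamma_p^2/N$ and $p\gamma_p^2I/N$. Given
$\nabla_{\rm sp}h(a)=0$, the vector $v_a$ is centered Gaussian with covariance
$(\nu_3-\nu_2^2/\nu_1)I/N$.

Outside an event of exponentially small probability, $|R_a|$ and $\|\mathbf W\|$ are at
most $C$ at every point. Let $\mathcal B$ be the event that these bounds hold at $a$, that
$M_a\ge0$ and $h(a)\ge E_0-\delta'$, and that the conclusion of the lemma fails at $a$. By
the Kac--Rice formula, the expected number of critical points at which $\mathcal B$ holds
is
\begin{equation}\label{eq:KR}
e^{\frac N2(1-\log\nu_1)+o(N)}\,
\E\big[\det M_a\,\mathbf 1_{\mathcal B}\,\big|\,\nabla_{\rm sp}h(a)=0\big].
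\end{equation}

The logarithmic potential of the semicircle law of variance $\xi''$ is concave on
$[2\sqrt{\xi''},\infty)$. At $R=1/\chi+\chi\xi''$ it has value $\chi^2\xi''/2-\log\chi$
and slope $\chi$. The spectral measure of $\mathbf W$ lies in any given neighborhood of
that law, except with probability $e^{-cN^2}$. The logarithm is upper semicontinuous. So
for any $\epsilon'>0$, on $\mathcal B$ and outside an event of that probability,
\[
\frac1N\log\det M_a\le\chi R_a-\log\chi-1-\frac{\chi^2\xi''}2+\epsilon' .
\]
On $\mathcal B$ we also have $1\le e^{yN(h(a)-E_0+\delta')}$. Let $\widetilde\PP$ be the
conditional law tilted by $e^{N(yh(a)+\chi R_a)}$. Up to a superexponentially small term,
\eqref{eq:KR} is at most
$e^{N(\Theta+y\delta'+\epsilon'+o(1))}\widetilde\PP(\mathcal B)$, where
\begin{align*}
\Theta&=\tfrac12(1-\log\nu_1)-\log\chi-1-\tfrac12\chi^2\xi''-yE_0
+\tfrac12\big(y^2\nu_0+2y\chi\nu_1+\chi^2\nu_2\big)\\
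&=\tfrac12\big(\chi^2\nu_1-1-\log(\chi^2\nu_1)-y^2\nu_0\big)=0
\end{align*}
by \eqref{eq:E} and \eqref{eq:ychi}.

The tilt only shifts the mean of $h_p(a)$, to $\gamma_p^2(y+\chi p)$. Under
$\widetilde\PP$, the following limits therefore hold, with exponentially small
probabilities of deviation. First, $R_a\to R$ and $\sum_pp^2h_p(a)\to y\nu_2+\chi\nu_3$.
Next, the top eigenvalue of $\mathbf W$ tends to $2\sqrt{\xi''}<R$, so
$N^{-1}\operatorname{Tr}M_a^{-1}\to\chi$. Finally,
$v_a\cdot M_a^{-1}v_a\to\chi(\nu_3-\nu_2^2/\nu_1)$. By \eqref{eq:RS} and
\eqref{eq:jets}, $\widetilde\PP(\mathcal B)\le e^{-c(\epsilon)N}$. It remains to choose
$\delta'$ and $\epsilon'$ small and to apply Markov's inequality.
\end{proof}

\section{The free energy of a well}\label{sec:TAP}

We take $r_*$ so small that, by Lemma \ref{lem:KR}, w.h.p.\ $R_a$ is close to $R(0)$ for
all $a\in\cW$. There is $\tau_0>0$ such that
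$e_a(\tau)=\max_{\sigma\in W_a}h(e^\tau\sigma)$ for $|\tau|\le\tau_0$, by the strict
concavity of $h\circ\sigma_a$. The derivatives of $e_a$ of each order are bounded,
uniformly in $a$ and $N$. A maximizer of $h(e^\tau\,\cdot)$ on $\Sp$ has
$h\ge E_0-C|\tau|-\epsilon_N$, so it lies in a well if $\tau_0$ is small. Hence, in
probability,
\begin{equation}\label{eq:maxe}
\sup_{|\tau|\le\tau_0}\Big|\max_{a\in\cW}e_a(\tau)-E(\tau)\Big|\longrightarrow0 .
\end{equation}

With $q=e^{2\tau}<1$, define
\[
P(\beta,\tau)=\frac12\log(1-q)+\frac{\beta^2}2\big(\xi(1)-\xi(q)-(1-q)\xi'(q)\big),
\]
and put $\Psi_a=\beta e_a(\tau)+P$ and $\Psi=\beta E(\tau)+P$. A direct computation gives
\begin{equation}\label{eq:Ptau}
\partial_\tau P=-\beta\Big(\frac1t+t(\nu_2-\nu_1)\Big),\qquad t=\frac{\beta(1-q)}q .
\end{equation}
Let $\mathcal I_\beta$ be the set of $\tau$ for which $u=\beta(1-q)$ lies in a small fixed
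closed interval around $\chi(0)$. Since $\Lambda>0$, we have $u^2\xi''(1)\le1-c$ on this
interval. So $\partial_\tau^2P\le-c\beta^2$ on $\mathcal I_\beta$, and $\Psi_a$ and $\Psi$
are strictly concave in $\tau$ there. Set
\[
T_a(\beta)=\max_{\tau\in\mathcal I_\beta}\Psi_a(\beta,\tau),\qquad
F(\beta)=\max_{\tau\in\mathcal I_\beta}\Psi(\beta,\tau).
\]
By \eqref{eq:RS} and \eqref{eq:Ptau}, the second maximum is attained where
$t=\chi(\tau)$, that is, at $\tau_\beta$. In particular, $F$ is real analytic.

\begin{prop}\label{prop:TAP}
In probability, $\max_{a\in\cW}|f_a-T_a|\to0$ and $\max_{a\in\cW}|f_a''-T_a''|\to0$,
locally uniformly on $(\beta_0,\infty)$. Consequently, $U_N\to F$ there.
\end{prop}

We use the following result of Subag \cite[Propositions 1 and 4]{Sub24}. Let
$j_N\to\infty$ and $\delta_N\to0$ slowly enough. For $|m|<1$, let $B(m)$ be the set of
$(\sigma_1,\dots,\sigma_{j_N})\in\Sp^{j_N}$ such that
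$|(\sigma_i-m)\cdot m|\le\delta_N|m|$ and $|\sigma_i\cdot\sigma_l-|m|^2|<\delta_N$ for all
$i\ne l$. Let
\[
\widetilde F(m)=\frac1{Nj_N}\log\int_{B(m)}
e^{\beta N\sum_i(h(\sigma_i)-h(m))}\,d\sigma_1\cdots d\sigma_{j_N}.
\]
Let $F_\beta(q)$ be the limiting free energy, at $\beta$, of the mixture
$\tilde\xi_q(s)=\xi(q+(1-q)s)-\xi(q)-\xi'(q)(1-q)s$. Then for each $\beta$ and each
$\bar q<1$, in probability,
\begin{equation}\label{eq:subag}
\sup_{|m|^2\le\bar q}\Big|\widetilde F(m)-\tfrac12\log(1-|m|^2)-F_\beta(|m|^2)\Big|
\longrightarrow0 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:TAP}]
Fix $\beta$. We first show that, uniformly in $a$,
\begin{equation}\label{eq:genTAP}
f_a(\beta)=\max_{0<u\le C_1}
\Big[\beta e_a(\tau)+\tfrac12\log(1-q)+F_\beta(q)\Big]+o(1),
\end{equation}
for a large constant $C_1$. For $m=e^\tau a_\tau$ with $u\le C_1$, the band around $m$ is
within distance $C\beta^{-1/2}$ of $a$. So $B(m)\subset W_a^{j_N}$, and \eqref{eq:subag}
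gives the lower bound.

For the upper bound, let $m$ be the barycenter of $\cG_\beta(\,\cdot\,|W_a)$. In the chart
$\sigma_a$, this measure has a log-density with Hessian at most $-\beta NI/3$ on a ball. By
the Brascamp--Lieb inequality, the covariance matrix of $\sigma$ is at most
$CI/(\beta N)$. So $1-|m|^2\le C_1/\beta$. Also, by Chebyshev's inequality, $j_N$
independent samples belong to $B(m)$ with probability at least $1/2$. Therefore
\[
f_a(\beta)\le\beta h(m)+\widetilde F(m)+o(1).
\]
The band has volume at most $(C(1-|m|^2+\delta_N))^{n/2}$, while $f_a(\beta)$ is bounded
below. So $|m|^2\le\bar q$ for some $\bar q(\beta)<1$. The well is the intersection of
$\Sp$ with the convex cone
$\{v+sa:\ v\perp a,\ s\ge0,\ v\cdot(M_a-r_*^2I)v\le r_*^2s^2\}$. So $m/|m|\in W_a$ and
$h(m)\le e_a(\log|m|)$. Now \eqref{eq:subag} completes the proof of \eqref{eq:genTAP}.

Next we locate the maximum. For $u\le C_1$, the mixture $\beta^2\tilde\xi_q$ equals
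$u^2\xi''(1)s^2/2$ up to coefficients of total size $O(1/\beta)$. Hence
$F_\beta(q)=F_2(u\sqrt{\xi''(1)})+O(1/\beta)$. Here $F_2$ is the free energy of the
$2$-spin model \cite{Tal}: $F_2(w)=w^2/4$ for $w\le1$, and
$F_2(w)=w-\frac12\log w-\frac34$ for $w\ge1$. The bracket in \eqref{eq:genTAP} is thus
\[
\beta h(a)-\tfrac12\log\beta
+\Big[-\tfrac12uR_a+\tfrac12\log u+F_2\big(u\sqrt{\xi''(1)}\big)\Big]+O(1/\beta).
\]
Since $R_a\ge2\sqrt{\xi''(1)}+c$, the new bracket increases up to the smaller root $u_a$
of $1/u+u\xi''(1)=R_a$, and decreases afterwards. This root is close to $\chi(0)$. So for
large $\beta$ the maximum in \eqref{eq:genTAP} is attained in the interior of
$\mathcal I_\beta$.

On $\mathcal I_\beta$ we have $\beta^2\tilde\xi_q(s)\le s^2/2\le-\frac12\log(1-s^2)$. The
second moment method and concentration then give $F_\beta(q)=\beta^2\tilde\xi_q(1)/2$. So
$f_a(\beta)=T_a(\beta)+o(1)$. The functions $f_a$ and $T_a$ have three derivatives that are
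locally bounded, uniformly in $a$ and $N$. The convergence therefore holds locally in
$C^2$. The last assertion follows from \eqref{eq:maxe}.
\end{proof}

\begin{prop}\label{prop:curv}
Let $\beta>\beta_0$ and $\mathsf c(\beta)=F''(\beta)-2\pi\rho(\beta)$. For every
$\epsilon>0$ there is $\epsilon'>0$ such that, w.h.p., every $a\in\cW$ with
$f_a(\beta)\ge F(\beta)-\epsilon'$ satisfies $|f_a''(\beta)-\mathsf c(\beta)|\le\epsilon$.
\end{prop}

\begin{proof}
By \eqref{eq:RS} and \eqref{eq:Ptau},
\[
\partial_\tau\Psi=\beta\Big(\frac1\chi-\frac1t+(\chi-t)(\nu_2-\nu_1)\Big).
\]
We have $\partial_\beta t=t/\beta$ and $\partial_\tau t=-2\beta/q$. At $\tau_\beta$, where
$t=\chi$, Lemma \ref{lem:calc} gives
\[
\partial_\beta\partial_\tau\Psi=\frac\Lambda\chi,\qquad
\partial_\tau^2\Psi=-\frac{\beta\Lambda}{\chi^2}\Big(\frac{2\beta}q+\chi'\Big)
=-\frac{\beta\Lambda(b-d)}{\chi^2}.
\]
Therefore
\begin{equation}\label{eq:F2}
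F''(\beta)=\partial_\beta^2P
-\frac{(\partial_\beta\partial_\tau\Psi)^2}{\partial_\tau^2\Psi}
=\partial_\beta^2P+\frac\Lambda{\beta(b-d)} .
\end{equation}

Let $a$ be as in the statement, and let $\tau_a$ attain $T_a(\beta)$. By \eqref{eq:maxe},
$\Psi_a\le\Psi+o(1)$. As $\epsilon'\to0$, the strict concavity of $\Psi$ forces
$\tau_a\to\tau_\beta$ and $e_a(\tau_\beta)\to E(\tau_\beta)$. Apply Lemma \ref{lem:KR} to
the mixture $\xi_{\tau_\beta}$. It shows that $e_a'(\tau_a)$ and $e_a''(\tau_a)$ are as
close as we wish to $R(\tau_\beta)$ and $S(\tau_\beta)$. Thus, at $\tau_a$,
$\partial_\beta\partial_\tau\Psi_a$ is close to $\Lambda/\chi$, and
$\partial_\tau^2\Psi_a$ is close to
\[
\partial_\tau^2\Psi-\beta(E''-S)=-\beta\Lambda b/\chi^2,
\]
again by Lemma \ref{lem:calc}. So $T_a''(\beta)$ is close to
$\partial_\beta^2P+\Lambda/(\beta b)$. By \eqref{eq:F2} and \eqref{eq:rho}, this number is
$\mathsf c(\beta)$. Proposition \ref{prop:TAP} transfers the estimate to $f_a''$.
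\end{proof}

\section{Proofs of Theorems \ref{thm:axis}, \ref{thm:chaos} and \ref{thm:plane}}
\label{sec:main}

Each proof uses countably many of the limits in probability obtained above. Any
subsequence has a further subsequence along which they all hold almost surely. Fix such a
realization, and pass to a further subsequence along which $U_N\to U$ locally uniformly on
$\Omega$. By Theorem \ref{thm:max}, $\mu_N$ then converges vaguely on $\Omega$ to
$\mu=\Delta U/2\pi$. It suffices to prove the required estimates for $\mu$, with error
terms that do not depend on the realization or the subsequence. All error terms below are
of this kind.

\subsection{Proof of Theorem \ref{thm:axis}}
Let $z=\beta+x+it$ with $|z-\beta|\le r$. Each $f_a$ is real on the real axis, so
uniformly in $a$,
\[
\Re f_a(z)=f_a(\beta+x)-\tfrac12t^2f_a''(\beta)+O(r^3).
\]
A well that attains $U_N(z)$ or $U_N(\beta+x)$ has $f_a(\beta)\ge U_N(\beta)-Cr$. By
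Propositions \ref{prop:TAP} and \ref{prop:curv}, as $r\to0$,
\[
U(z)=F(\beta+x)-\tfrac12\mathsf c(\beta)t^2+o(r^2).
\]
Averaging over the circle $|z-\beta|=r$ and using Jensen's formula, we get
\[
\mathcal J(r):=\int_0^r\frac{\mu(D(\beta,s))}s\,ds
=\frac{F''(\beta)-\mathsf c(\beta)}4\,r^2+o(r^2)=\frac{\pi\rho(\beta)}2\,r^2+o(r^2).
\]
For $\alpha>1$, monotonicity gives
\[
\mathcal J(r)-\mathcal J(r/\alpha)\le\mu(D(\beta,r))\log\alpha
\le\mu\big(\overline{D(\beta,r)}\big)\log\alpha\le\mathcal J(\alpha r)-\mathcal J(r).
\]
Letting $r\to0$ and then $\alpha\to1$ shows that both the open and the closed disc have
mass $\pi\rho(\beta)r^2+o(r^2)$. Finally, $b>d$ for large $\beta$, so $\rho(\beta)>0$ if
and only if $V>0$. \qed

\subsection{Proof of Theorem \ref{thm:chaos}}
Take $q_0=1-c_0^2/8$. Two points that lie in wells have overlap at least $q_0$ if and only
if they lie in the same well. (Here $W_a$ and $W_{-a}$ count as different.)

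For Part (1), let $a$ attain $U_N(\beta)$, and assume along the subsequence that
$f_a\to f$. The function $w=U-\Re f$ is nonnegative and subharmonic, and $w(\beta)=0$. By
Theorem \ref{thm:max},
\[
\cG_\beta\otimes\cG_{\beta'}(\sigma\cdot\sigma'\ge q_0)
\ge\cG_\beta(W_a)\,\cG_{\beta'}(W_a)=e^{-Nw(\beta')+o(N)} .
\]
So $w(\beta')\ge I$. We may assume that $O$ is convex, with compact closure in $\Omega$. By
the minimum principle, $w$ is not harmonic on $O$, so $\mu(O)>0$.

For a uniform bound, consider all nonnegative, $C$-Lipschitz, subharmonic $w$ on $O$ with
$w(\beta)=0$ and $w(\beta')\ge I$. They form a compact set. On it, $\Delta w(O)$ is positive
and lower semicontinuous, and hence bounded below.

For Part (2), note that by \eqref{eq:outside} and \eqref{eq:Mlow}, the complement of the
wells has Gibbs mass at most $e^{-cN}$ at both temperatures. This is negligible when $x$ is
small. It remains to estimate
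\[
\Sigma=\sum_{a\in\cW}e^{N(f_a(\beta-x)+f_a(\beta+x))}
=\sum_{a\in\cW}e^{N(2f_a(\beta)+x^2f_a''(\beta)+O(x^3))} .
\]
For a lower bound, keep only a well that attains $U_N(\beta)$. For an upper bound, use
$\sum_ae^{Nf_a(\beta)}\le e^{NF(\beta)+o(N)}$, and note that the maximum of
$f_a(\beta)+x^2f_a''(\beta)$ is attained at a well with $f_a(\beta)\ge U_N(\beta)-Cx^2$. By
Proposition \ref{prop:curv}, both bounds give
\[
N^{-1}\log\Sigma=2F(\beta)+\mathsf c(\beta)x^2+o(x^2)
\]
as $N\to\infty$ and then $x\to0$. The normalization $Z_N(\beta-x)Z_N(\beta+x)$ has exponent
$2F(\beta)+F''(\beta)x^2+o(x^2)$. The difference is $-2\pi\rho(\beta)x^2+o(x^2)$. \qed

\subsection{Proof of Theorem \ref{thm:plane}}
Choose $\theta$ so that $|\arg z|<\theta$ on the support of $\varphi$. Expanding in
$1/\beta$ at fixed $u=\beta(1-q)$, we have on $\mathcal I_\beta$
\begin{align*}
\Psi_a&=\beta h(a)-\tfrac12\log\beta
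+\Big[-\frac{uR_a}2+\frac{\log u}2+\frac{u^2\xi''(1)}4\Big]\\
&\qquad+\frac1\beta\Big[\frac{u^2e_a''(0)}8-\frac{u^2R_a}4-\frac{u^3\xi'''(1)}6\Big]
+O(\beta^{-2}).
\end{align*}
The first bracket has a non-degenerate maximum at $u_a$. So $T_a(\beta)$ is given by the
same expression at $u=u_a$. Compare with \eqref{eq:fa}, using Proposition \ref{prop:TAP} at
two arbitrarily large values of $\beta$. It follows that $g_a'(0)$ equals the second bracket
at $u_a$, up to an error that vanishes as $N\to\infty$, uniformly in $a$.

Let $\gamma$ be the value of the second bracket at
$(u,R_a,e_a''(0))=(\chi(0),R(0),S(0))$. The same expansion holds for $\Psi$, with $E''(0)$
in place of $S(0)$. By Lemma \ref{lem:calc}, $\chi^2(E''-S)/8=\pi A$ at $\tau=0$. So for a
constant $F_0$,
\begin{equation}\label{eq:Fexp}
F(\beta)=\beta E_0-\tfrac12\log\beta+F_0+\frac{\gamma+\pi A}\beta+O(\beta^{-2}).
\end{equation}

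Now let $z\in\Omega$ and $\beta=\Re z$. By \eqref{eq:fa},
\[
\Re f_a(z)=f_a(\beta)-\frac12\log\frac{|z|}\beta
+g_a'(0)\Big(\Re\frac1z-\frac1\beta\Big)+O(\beta^{-2}).
\]
A well that attains $U_N(z)$ or $U_N(\beta)$ has $h(a)\ge E_0-C/\beta$. By Lemma
\ref{lem:KR}, such wells have $g_a'(0)=\gamma+o(1)$ as $\beta\to\infty$. Together with
\eqref{eq:Fexp}, this gives
\[
U(z)=\Re\Big(E_0z-\tfrac12\log z+F_0+\frac\gamma z\Big)+\frac{\pi A}{\Re z}
+o\Big(\frac1{|z|}\Big),\qquad z\to\infty\text{ in }\Omega .
\]
The first term is harmonic. Hence, as $\lambda\to\infty$,
\[
\lambda\int\varphi(z/\lambda)\,d\mu(z)
=\frac\lambda{2\pi}\int\Delta\varphi(z)\,U(\lambda z)\,d^2z
\longrightarrow\frac A2\int\frac{\Delta\varphi(z)}{\Re z}\,d^2z
=A\int\frac{\varphi(z)}{(\Re z)^3}\,d^2z ,
\]
which is the assertion of the theorem. \qed

\end{document}
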